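\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\U}{{\rm U}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
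\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Quantum super invariant theory over any field]
{The first fundamental theorem of invariant theory for the quantum general linear supergroup over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Specialise Lusztig's form of the quantum supergroup of $\gl_{m|n}$ at a non-zero element $q$ of an arbitrary field, and let $e$ be the quantum characteristic. We prove that the functor from ribbon graphs to tensor modules is full if and only if $mn=0$ or $e>m+n$. In all other cases we find the exact degree at which fullness breaks down. For $q=1$ in characteristic $p>2$, this answers a question of Coulembier, Etingof, Kleshchev and Ostrik: the symmetric groups account for all endomorphisms of all tensor powers of the natural $GL(m|n)$-module whenever $p>m+n$.
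\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The natural module $V$ of the quantum general linear supergroup $\U$ carries an $R$-matrix and a duality. These define a tensor functor $\cF$ from ribbon graphs to tensor products of copies of $V$ and $V^*$. On braids, $\cF$ gives homomorphisms
\[
\nu_r: H_r\longrightarrow \End_{\U}(V^{\ot r})
\]
from the Hecke algebras of the symmetric groups. The first fundamental theorem (FFT) of invariant theory asserts that $\cF$ is full, or equivalently that every $\nu_r$ is surjective.

Lehrer, H.~Zhang and R.~B.~Zhang proved the FFT over $\C(q)$ \cite[Theorem 3.3]{LZZ}. Their method transports the theorem of Berele--Regev and Sergeev \cite{BR,Se} through the Etingof--Kazhdan quantisation. For generic $q$ the surjectivity of $\nu_r$ was also obtained in \cite{Mi,Mo}. When $mn=0$ no genericity is needed, by work of De Concini and Procesi \cite{DP} for $q=1$ and of Du, Parshall and Scott \cite{DPS} in general.

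The super case behaves differently. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} discovered that for $q=1$, in characteristic $p>2$, the FFT fails if $mn\ne0$ and $p\le m+n$. They proved that it holds for $m=n=1$, and left open whether $p>m+n$ is sufficient in general. We show that it is, and determine the behaviour of $\nu_r$ for every field, every $q$ and every $r$.

Let $\K$ be a field, let $q\in\K^\times$, and let $\U$ be the specialisation of Lusztig's integral form. Write $[j]=q^{j-1}+q^{j-3}+\dots+q^{1-j}$ and $[-j]=-[j]$ for $j\geq 0$. The \emph{quantum characteristic} $e$ is the least $j>0$ with $[j]=0$, and $e=\infty$ if there is none. Thus $e=p$ when $q=1$ in characteristic $p>0$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $mn=0$ or $e>m+n$, then $\nu_r$ is surjective for all $r$, and $\cF$ is full.
\item Suppose that $mn\neq0$ and $e\le m+n$, and set
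\[
\rho=(m+1)(n+1)-\max_{\substack{s+t=e\\ 1\le s\le m,\ 1\le t\le n}}(m+1-s)(n+1-t).
\]
Then $\nu_r$ is bijective for $r<\rho$, and is neither injective nor surjective for $r\ge\rho$. In particular $\cF$ is not full.
\end{enumerate}
\end{theorem}

Part (1) with $mn\ne 0$ is the principal result. In part (2), for $q=1$ and $p>2$, the threshold for injectivity is \cite[Theorem A]{CEKO}, and non-surjectivity for $\rho\le r\le mn+m+n$ is \cite[Theorem B]{CEKO}. We reuse the dimension comparison of that paper, but obtain the threshold by a different argument, valid for all $q$. The orthosymplectic theorems of \cite{LZZ} are not extended here.

Our proof of part (1) treats the supergroups of all ranks $(a|b)\le(m|n)$ together. We regard these ranks as the boxes of an $(m+1)\times(n+1)$ rectangle, and filter polynomial representations according to the ranks in which they vanish. The condition $e>m+n$ says exactly that different diagonals of the rectangle have different residues modulo $e$. It implies that the Mackey relation between induction and restriction passes to the layers of the filtration as an inequality. Iterating that inequality gives
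\[
\dim\ker\nu_r+\dim\End_\U(V^{\ot r})\le r!,
\]
which is the FFT.

Several tools come from elsewhere. We use the signed Young modules of Donkin \cite{Do} in their quantum form \cite{DR}, and the splitting of induction and restriction by residues, as in \cite{CR}. The link between quantum traces and Jucys--Murphy elements is familiar from the oriented skein category \cite{Br}. Part (2) uses Wenzl's representations \cite{We}.

Section \ref{sect:prelim} collects facts on quantum supergroups and Hecke algebras. Section \ref{sect:poly} constructs the filtration. Theorem \ref{thm:main} is proved in Section \ref{sect:inv}, together with a version over commutative rings. The appendix recalls the facts on localisation and on the Hom order which we need.

\section{Quantum supergroups and Hecke algebras}\label{sect:prelim}

\subsection{The quantum general linear supergroup}
Let $c=(a,b)\in\N^2$, where $0\in\N$. Denote by $\U_c$ the specialisation to $\K$ of the divided power form, over $\cA=\Z[v,v^{-1}]$, of quantum $\gl_{a|b}$ in the distinguished root datum \cite{TK,DLZ}. Its natural module $V_c$ has a basis $v_1,\dots,v_{a+b}$. The parity $\bar i$ of $v_i$ is $0$ for $i\le a$ and $1$ otherwise, and we put $\eta_i=(-1)^{\bar i}$. The subscript $c$ is dropped when it is clear. In Theorem \ref{thm:main}, $c=(m,n)$.

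With the comultiplication of \cite{LZZ}, the braiding of $V$ is
\[
\check R(v_i\ot v_j)=
\begin{cases}
(-1)^{\bar i\bar j}v_j\ot v_i,& i<j,\\
\eta_iq^{\eta_i}v_i\ot v_i,& i=j,\\
(-1)^{\bar i\bar j}v_j\ot v_i+(q-q^{-1})v_i\ot v_j,& i>j.
\end{cases}
\]
Write $\check R(v_i\ot v_j)=\sum\check R^{kl}_{ij}v_k\ot v_l$. By inspection,
\begin{equation}\label{eq:mate}
(\check R^{kl}_{ij})_{(j,l),(k,i)}\ \text{ is a triangular invertible matrix.}
\end{equation}

Let $\cO$ be the category of finite dimensional weight modules for $\U$. Weights lie in $\Z^{a+b}$, and the parity of a weight is the sum of its last $b$ coordinates modulo $2$. This is a rigid tensor category with $V^{**}\cong V$. The mate of $\check R$ is an isomorphism $V^*\ot V\cong V\ot V^*$, by \eqref{eq:mate}. An object of $\cO$ is \emph{polynomial} if its weights lie in $\N^{a+b}$. The degree of a weight is the sum of its coordinates.

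The Hecke algebra $H_r$ has generators $T_1,\dots,T_{r-1}$, satisfying the braid relations and $(T_i-q)(T_i+q^{-1})=0$. It acts on $V^{\ot r}$ through $\check R$, and this action is $\nu_r$. The weight space of $\lambda$ is the signed permutation module $M^\lambda$. It is induced from the character of the parabolic subalgebra of type $\lambda$ which sends $T_i$ to $q$ in the first $a$ blocks (the even ones), and to $-q^{-1}$ in the last $b$ blocks (the odd ones). Up to isomorphism, $M^\lambda$ depends only on the multisets of non-zero even parts and non-zero odd parts of $\lambda$.

We use the following known results. The first two are established over $\cA$, and so may be specialised to any field.
\begin{itemize}
\item[(U1)] For any orderings of the positive and the negative roots, $\U$ is spanned by products $fhf'$. Here $h$ lies in the Cartan part, and $f$, $f'$ are ordered monomials in divided powers of negative, respectively positive, root vectors \cite[\S3.10]{TK}, \cite[\S2]{DLZ}.
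\item[(U2)] Over $\cA$, the algebra $\U$ maps onto the $q$-Schur superalgebra $\End_{H_r}(V^{\ot r})$ \cite[Corollary 8.4]{DG}. The polynomial modules of degree $r$ are exactly the modules for this quotient \cite[\S\S4--5]{DLZ}. If $e>2$, the specialisation of this quotient is the algebra $\End_{H_r}(V^{\ot r})$ formed over $\K$, since Mackey's theorem gives both the same double coset basis \cite[5.8]{DR}.
\item[(U3)] Over ${\mathbb Q}(v)$ the map $\nu_r$ is surjective. Its rank is $\sum f_\lambda^2$, summed over the partitions $\lambda$ of $r$ with $\lambda_{a+1}\le b$, where $f_\lambda$ is the number of standard tableaux of shape $\lambda$ \cite{Mi,Mo}.
\end{itemize}

The values of $\cF$ on crossings, cups and caps are defined over $\cA$, so $\cF$ exists over $\K$. By bending strands and applying crossings, each non-zero morphism space between tensor modules is identified with some $\End_\U(V^{\ot r})$. The skein relation then reduces ribbon graphs to linear combinations of braids. Hence $\cF$ is full if and only if all the $\nu_r$ are surjective, as in \cite{LZZ}.

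\subsection{Induction and restriction}
We recall some standard facts; see \cite{DJ,Ma,CR}. The algebra $H_r$ is self-injective. The automorphism $T_i\mapsto -T_i^{-1}$, called the \emph{sign twist}, interchanges the even and odd parts of $M^\lambda$.

As $H_r$-bimodules, $H_{r+1}=H_r\oplus H_rT_rH_r$ for $r\geq 1$. The projection $\pi:H_{r+1}\to H_r$ makes $H_{r+1}$ a Frobenius extension of $H_r$. The functors $\Ind$ and $\Res$ between modules for consecutive Hecke algebras are therefore biadjoint, and
\begin{equation}\label{eq:mackey}
\Res\Ind\cong\id\oplus\Ind\Res .
\end{equation}
The second summand is embedded by $h\ot x\mapsto hT_r\ot x$.

Define the Jucys--Murphy elements by $J_1=0$ and $J_{r+1}=T_r+T_rJ_rT_r$. Then $J_{r+1}$ commutes with $H_r$. Its eigenvalues are of the form $q^j[j]$, a scalar which determines and is determined by the \emph{residue} $j\in\Z/e\Z$ (read $\Z$ if $e=\infty$). Its generalised eigenspaces give decompositions $\Ind=\bigoplus\Ind_j$ and $\Res=\bigoplus\Res_j$ into biadjoint pairs.

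Central idempotents decompose each $H_r$-module according to \emph{content}, the multiset of residues of the eigenvalues of $J_1,\dots,J_r$. The functor $\Ind_j$ adds $j$ to the content, and $\Res_j$ removes it.

\subsection{The quantum trace}
Put $\delta_i=\eta_1+\dots+\eta_i$, $\delta=a-b$ and $\omega_i=\eta_iq^{\delta-\delta_{i-1}-\delta_i}$. For an endomorphism $f$ of $V^{\ot(r+1)}$, define an endomorphism of $V^{\ot r}$ by
\[
\tr(f)x=\sum_i\omega_i(\id\ot v_i^*)f(x\ot v_i).
\]
Telescoping gives $\sum_{j\le i}\omega_j=q^{\delta-\delta_i}[\delta_i]$. It follows that $\tr(1)=[\delta]$. It also follows that $\omega_i\eta_iq^{\eta_i}+(q-q^{-1})\sum_{j<i}\omega_j=q^\delta$ for each $i$, that is, $\tr(T_r)=q^\delta$. On the other hand $\pi(J_{r+1})=0$ and $\pi(T_rJ_{r+1})=1$. Comparing $H_r$-bimodule maps, we obtain
\begin{equation}\label{eq:trace}
\tr(\nu_{r+1}(h))=\nu_r(\pi(hy)),\qquad y=[\delta]+q^\delta J_{r+1},\quad h\in H_{r+1}.
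\end{equation}

Let $\cY^c$ be the class of direct summands of finite direct sums of the Hecke algebra modules $V_c^{\ot r}$. Set $\res(c)=b-a\in\Z/e\Z$.

\begin{lemma}\label{lem:ind}
The functor $\Res$ preserves $\cY^c$, and so does $\Ind_j$ for $j\ne\res(c)$.
\end{lemma}
\begin{proof}
The first claim is clear. Let $X=V^{\ot r}$, and define
\begin{equation}\label{eq:phi}
\phi_i:\Ind X\longrightarrow V^{\ot(r+1)},\qquad h\ot x\mapsto h(x\ot v_i).
\end{equation}
Identify $\Ind X$ with $\Hom_{H_r}(H_{r+1},X)$ by sending $h\ot x$ to the map $h'\mapsto\pi(h'h)x$. Let $\psi_i:V^{\ot(r+1)}\to\Ind X$ send $z$ to the map $h'\mapsto(\id\ot v_i^*)(h'z)$. By \eqref{eq:trace}, $\sum_i\omega_i\psi_i\phi_i$ sends $h\ot x$ to $hy\ot x$. On $\Ind_jX$ the only eigenvalue of this operator is
\[
[\delta]+q^{\delta+j}[j]=q^j[\delta+j],
\]
which is non-zero if $j\neq\res(c)$. In that case the identity of $\Ind_jX$ factors through a sum of copies of $V^{\ot(r+1)}$.
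\end{proof}

\section{Polynomial representations of all ranks}\label{sect:poly}

Throughout this section $e>2$.

\subsection{The category $\cP$}
Order $\N^2$ componentwise, so that $\cY^c\subseteq\cY^{c'}$ for $c\le c'$. Let $\cY_r$ be the full subcategory of $H_r$-modules which lie in some $\cY^c$. Let $\cP_r$ be the category of $\K$-linear functors from $\cY_r$ to finite dimensional vector spaces, and put $\cP=\bigoplus_r\cP_r$.

For $M\in\cP_r$, the space $\xi_cM:=M(V_c^{\ot r})$ is a polynomial $\U_c$-module by (U2). Its weight spaces are the spaces $M(M^\lambda)$. If $a,b\ge r$, then $\xi_c$ is an equivalence from $\cP_r$ to the polynomial modules of degree $r$. In general $\xi_c$ is the quotient functor by the Serre subcategory
\[
\cS_c=\{M\mid \xi_cM=0\}.
\]
Note that $\cS_{c'}\subseteq\cS_c$ for $c\le c'$.

Let $\xi_c^*$, $\Gamma_c$ and $\Pi_c=\xi_c^*\xi_c$ be the functors attached to $\cS_c$ in Appendix \ref{app:loc}. We say $c$-\emph{closed} for $\cS_c$-closed. Explicitly,
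\begin{equation}\label{eq:explicit}
\begin{aligned}
(\Gamma_cM)(X)&=\{z\in M(X)\mid M(\phi)z=0\text{ for all }\phi:X\to V_c^{\ot r}\},\\
(\Pi_cM)(X)&=\Hom_{\U_c}\bigl(\Hom_{H_r}(X,V_c^{\ot r}),\,\xi_cM\bigr).
\end{aligned}
\end{equation}

Define exact biadjoint endofunctors of $\cP$ by
\[
FM=M\circ\Res,\qquad EM=M\circ\Ind .
\]
They raise and lower the degree by one respectively, and $E\cP_0=0$. They decompose as $F=\bigoplus F_j$ and $E=\bigoplus E_j$. The category $\cP$ and the categories of polynomial modules decompose by content; $F_j$ adds $j$ to the content and $E_j$ removes it. We have
\begin{equation}\label{eq:heis}
EF\cong\id\oplus FE,\qquad \xi_cFM\cong\xi_cM\ot V_c .
\end{equation}
The first isomorphism is \eqref{eq:mackey}. The second holds because $\Res V^{\ot(r+1)}=V^{\ot r}\ot V$, with $\U$ acting through its comultiplication.

Let $\one\in\cP_0$ be the identity functor. Then $F^r\one$ is the forgetful functor on $\cY_r$, and $E^rM=M(H_r)$ for $M\in\cP_r$. By \eqref{eq:explicit},
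\begin{equation}\label{eq:nu}
E^r\Gamma_cF^r\one=\ker\nu_r,\qquad E^r\Pi_cF^r\one=\End_{\U_c}(V_c^{\ot r}).
\end{equation}

\begin{lemma}\label{lem:adj}
\begin{enumerate}
\item $F$ preserves $\cS_c$.
\item If $j\ne\res(c)$, then $E_j$ preserves $\cS_c$, and $F_j$ preserves $c$-closed objects.
\item If $Y$ and $Y\ot V_c^*$ are polynomial, then $E\xi_c^*Y\cong\xi_c^*(Y\ot V_c^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statements about $\cS_c$ follow from Lemma \ref{lem:ind}. The statement about $F_j$ then follows from $\Ext^i(Z,F_jN)\cong\Ext^i(E_jZ,N)$. For (3), observe that
\[
\Hom(M,E\xi_c^*Y)\cong\Hom_\U(\xi_cM\ot V,Y)\cong\Hom_\U(\xi_cM,Y\ot V^*).\qedhere
\]
\end{proof}

\subsection{Comparison of two ranks}

\begin{proposition}\label{prop:sep}
Let $c=(a,b)$ and $c'=(a',b')$ satisfy $|a-a'|+|b-b'|\le e$. If every composition factor of $M\in\cP_r$ lies in $\cS_c$ or in $\cS_{c'}$, then $M/\Gamma_cM\in\cS_{c'}$.
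\end{proposition}
\begin{proof}
We use induction on $\min(a,a')+\min(b,b')$.

Suppose first that this number is $0$. The claim is trivial if $c$ and $c'$ are comparable. By the sign twist we may therefore assume that $c=(s,0)$ and $c'=(0,t)$, with $s,t\geq1$ and $s+t\le e$. Let $X=M^\beta$ be a weight space of $V_{c'}^{\ot r}$. We show that every non-zero map $\phi:X\to V_c^{\ot r}$ factors through a module in $\cY^c\cap\cY^{c'}$. Since $M$ vanishes on such modules, \eqref{eq:explicit} then gives $(\Gamma_cM)(X)=M(X)$, as required.

Since $e>2$, Mackey's theorem shows that, for a purely even weight $\alpha$, the space $\Hom(M^\beta,M^\alpha)$ vanishes unless there is a $0$-$1$ matrix with row sums $\alpha$ and column sums $\beta$. Hence all parts of $\beta$ are at most $s<e$, and $X$ is projective. The module $V_c^{\ot r}$ has a filtration by Specht modules $S^\lambda\subseteq M^\lambda$ for which $\lambda$ has at most $s$ rows \cite{DJ,Ma}. If $\Hom(X,S^\lambda)\ne0$, then also $\lambda_1\le t$, by the same criterion. All hook lengths of such a $\lambda$ are less than $e$, so its block is a simple algebra \cite{Ma}. Thus $\phi$ is zero on every block which is not simple. Its image is therefore a direct summand of both its source and its target.

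For the inductive step we may assume, by the sign twist, that $a,a'\ge1$. Regard $M$ as a polynomial module for $\U=\U_{(l,l)}$, with $l$ large. Call a weight $c$-\emph{small} if it has at most $a$ non-zero even coordinates and at most $b$ non-zero odd coordinates. Then $M\in\cS_c$ if and only if $M$ has no $c$-small weight.

Let $\lambda^\circ$ denote $\lambda$ with its first coordinate deleted, and put $c^\circ=c-(1,0)$. Let $M^\circ\in\cP$ be the restriction of $M$ to the copy $\U^\circ$ of $\U_{(l-1,l)}$ on the indices $2,\dots,2l$. The set of weights of a polynomial module is stable under permutations of the even coordinates. Hence
\begin{equation}\label{eq:small}
M\in\cS_c\iff M^\circ\in\cS_{c^\circ}\iff\text{no weight $\lambda$ of $M$ has $\lambda^\circ$ $c^\circ$-small}.
\end{equation}
The same holds for $c'$, and for every subquotient of $M$. In particular, the induction hypothesis applies to $M^\circ$, $c^\circ$ and $c'^\circ$.

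Let $Y\subseteq M$ be the sum of the weight spaces for which $\lambda^\circ$ is $c'^\circ$-small. By induction $Y\subseteq\Gamma_{c^\circ}M^\circ$, so no weight $\lambda$ of $\U^\circ Y$ has $\lambda^\circ$ $c^\circ$-small. Let $\U_1^\pm$ be the span of the monomials in divided powers of the root vectors for the roots $\pm(\epsilon_1-\epsilon_j)$. Elements of $\U_1^+$ can only decrease the coordinates of $\lambda^\circ$, so they preserve $Y$. By (U1), $\U Y=\U_1^-\U^\circ Y$. Elements of $\U_1^-$ can only increase the coordinates of $\lambda^\circ$. Now \eqref{eq:small} gives $\U Y\in\cS_c$ and $M/\U Y\in\cS_{c'}$.
\end{proof}

\begin{corollary}\label{cor:comm}
For $c,c'$ as above, $\Pi_c\Gamma_{c'}\cong\Gamma_{c'}\Pi_c$. In particular, $\Pi_c$ preserves $\cS_{c'}$, and $\Gamma_{c'}$ preserves $c$-closed objects.
\end{corollary}
\begin{proof}
If $M\in\cS_{c'}$, then Proposition \ref{prop:sep} applies to $\Pi_cM$. As $\Gamma_c\Pi_cM=0$, it gives $\Pi_cM\in\cS_{c'}$. For arbitrary $M$ we deduce that $\Pi_c\Gamma_{c'}M$ is contained in $Y:=\Gamma_{c'}\Pi_cM$.

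Let $Z\subseteq M$ be the inverse image of $Y$. Its composition factors lie in $\cS_c$ or $\cS_{c'}$. The proposition, with $c$ and $c'$ interchanged, gives $Z/\Gamma_{c'}Z\in\cS_c$. Therefore $\xi_cY=\xi_cZ\subseteq\xi_c\Gamma_{c'}M$, and so $Y\subseteq\Pi_cY\subseteq\Pi_c\Gamma_{c'}M$.
\end{proof}

\subsection{Pure objects}\label{sect:pure}
Assume now that $e>m+n$. Let
\[
\cB=\{c\in\N^2\mid c\le(m,n)\}.
\]
Corollary \ref{cor:comm} applies to any two elements of $\cB$.

Let $\mu\subseteq\cB$ be a lower set, that is, a Young diagram. A \emph{corner} of $\mu$ is a minimal element of $\cB\setminus\mu$. For two distinct corners, the values of $b-a$ differ by a non-zero integer of absolute value at most $m+n$. Hence
\begin{equation}\label{eq:corners}
\text{distinct corners of $\mu$ have distinct residues.}
\end{equation}

Put $\cS_\mu=\bigcap_{c\in\mu}\cS_c$ and $\Gamma_\mu=\prod_{c\in\mu}\Gamma_c$, with $\cS_\emptyset=\cP$. Let $\cS_\mu^+$ be the Serre subcategory of $\cS_\mu$ generated by the $\cS_\mu\cap\cS_c$ for $c\in\cB\setminus\mu$. It suffices here to let $c$ run over the corners of $\mu$.

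Call $N\in\cS_\mu$ \emph{pure of type $\mu$} if it is $\cS_\mu^+$-closed. Let $\Theta_\mu M$ be the $\cS_\mu^+$-closure of $\Gamma_\mu M$, formed in the category $\cS_\mu$; it is pure of type $\mu$. Define left exact endofunctors of $\cP$ by
\[
\Theta=\bigoplus_\mu\Theta_\mu,\qquad \theta_c=\Gamma_c\oplus\Pi_c .
\]
The symbol $\preceq$ denotes the Hom order of Appendix \ref{app:order}.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item If $N$ is pure of type $\mu$, then $N$ is $c$-closed for every $c\in\cB\setminus\mu$, and $\Theta N\cong N$. Conversely, an object of $\cS_\mu$ which is $c$-closed for every corner $c$ of $\mu$ is pure.
\item $\Theta\theta_c\cong\Theta$ for every $c\in\cB$.
\item $M\preceq\Theta M$ for every $M\in\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $c\in\cB\setminus\mu$. By Corollary \ref{cor:comm}, $\Pi_cN\in\cS_\mu$. So the kernel and cokernel of $N\to\Pi_cN$ lie in $\cS_\mu^+$, and this map is a split injection. A complement lies in $\cS_c$, so it is zero because $\Gamma_c\Pi_cN=0$. Thus $N$ is $c$-closed.

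It follows that $\Gamma_\kappa N=0$ for $\kappa\not\subseteq\mu$, while $N\in\cS_\kappa^+$ for $\kappa\subsetneq\mu$. Hence $\Theta N=\Theta_\mu N=N$. The converse is clear from the definition.

(2) If $c\in\mu$, then $\Gamma_\mu\Gamma_c=\Gamma_\mu$ and $\Gamma_\mu\Pi_c=0$. If $c\notin\mu$, then $\Gamma_\mu\Gamma_cM\in\cS_\mu^+$. Moreover the map $\Gamma_\mu M\to\Gamma_\mu\Pi_cM\cong\Pi_c\Gamma_\mu M$ has kernel and cokernel in $\cS_\mu^+$. In both cases $\Theta_\mu\theta_c\cong\Theta_\mu$.

(3) Let $\theta$ be the composite of all the $\theta_c$ with $c\in\cB$, in some order. The exact sequences $0\to\Gamma_cM\to M\to\Pi_cM$ give $M\preceq\theta M$.

Expand $\theta M=\bigoplus_{\Sigma\subseteq\cB}M_\Sigma$, where $\Sigma$ records the factors at which $\Gamma_c$ was chosen. By Corollary \ref{cor:comm}, $M_\Sigma\in\cS_c$ for $c\in\Sigma$, and $\Gamma_cM_\Sigma=0$ for $c\notin\Sigma$. If $M_\Sigma\ne0$, it follows that $\Sigma$ is a lower set and that $M_\Sigma$ embeds in $\Theta_\Sigma M_\Sigma$. Thus $\theta M\preceq\Theta\theta M\cong\Theta M$.
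\end{proof}

\section{Invariant theory of the quantum general linear supergroup}\label{sect:inv}

\subsection{Adding a box}
In this subsection $e>\max(2,m+n)$, and $N$ is pure of type $\mu$.

Let $c=(a,b)$ be a corner of $\mu$, and let $M\in\cS_\mu$. Whenever $(a-1,b)$ or $(a,b-1)$ lies in $\N^2$, it lies in $\mu$. So every coordinate of every weight of $\xi_cM$ is positive, and $\xi_cM\ot V_c^*$ is polynomial. Lemma \ref{lem:adj}(3) gives
\begin{equation}\label{eq:rational}
E\Pi_cM\cong\xi_c^*(\xi_cM\ot V_c^*)\qquad\text{for all }M\in\cS_\mu .
\end{equation}

\begin{lemma}\label{lem:one-corner}
If $c$ is a corner of $\mu$, then $\theta_cE\theta_cFN\preceq\theta_cEFN$.
\end{lemma}
\begin{proof}
Omit the subscript $c$, and assume that $N$ has degree $r$. Both $N$ and $FN$ lie in $\cS_\mu$, and $N=\Pi N$. By \eqref{eq:rational} and \eqref{eq:heis},
\[
E\Pi FN\cong\xi^*(\xi N\ot V\ot V^*)\cong\xi^*(\xi N\ot V^*\ot V)\cong\Pi FEN .
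\]
In particular this object is closed. Hence
\begin{align*}
\theta E\theta FN&\cong\Gamma E\Gamma FN\oplus\Pi E\Gamma FN\oplus\Pi FEN,\\
\theta EFN&\cong\Gamma EFN\oplus N\oplus\Pi FEN .
\end{align*}
The first summand of the first line embeds in that of the second. It remains to embed $\Pi E\Gamma FN$ in $N$, and for this it suffices to embed $\xi E\Gamma FN$ in $\xi N$.

Now $\xi E\Gamma FN$ is a submodule of
\[
\xi EFN=\xi N\oplus(\xi EN\ot V).
\]
We show that its intersection $Z$ with the second summand is zero. We may assume that $r\geq1$.

Put $X=V^{\ot(r-1)}$, so that $\xi EN=N(\Ind X)$. Let $\phi_j:\Ind V^{\ot r}\to V^{\ot(r+1)}$ and $\phi'_k:\Ind X\to V^{\ot r}$ be the maps \eqref{eq:phi}. The summand $\Ind X\ot V$ of $\Res\Ind V^{\ot r}$ is embedded by means of $T_r$. The restriction of $\phi_j$ to it is therefore
\[
w\ot v_i\longmapsto\sum_{k,l}\check R^{kl}_{ij}\,\phi'_k(w)\ot v_l .
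\]
An element $z=\sum z_i\ot v_i$ of $Z$ is killed by every $(FN)(\phi_j)$, by \eqref{eq:explicit}. Thus $\sum_{i,k}\check R^{kl}_{ij}N(\phi'_k)z_i=0$ for all $j$ and $l$. By \eqref{eq:mate}, $N(\phi'_k)z_i=0$ for all $i$ and $k$.

Let $Y\subseteq\xi EN$ be the span of the components $z_i$ of all elements of $Z$. It is a $\U$-submodule, since it is the image of the contraction $Z\ot V^*\to\xi EN$. By (U2), it is stable under $N(\Ind\sigma)$ for all $\sigma\in\End_{H_{r-1}}(X)$. By Frobenius reciprocity, every map $\Ind X\to V^{\ot r}$ is a sum of maps $\phi'_k\circ\Ind\sigma$. So all these maps kill $Y$, and $Y\subseteq(\Gamma N)(\Ind X)=0$. Hence $Z=0$.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $i$ be a residue. If no corner of $\mu$ has residue $i$, then $F_iN$ is pure of type $\mu$. If the corner $c$ has residue $i$, then $\Gamma_cF_iN$ is pure of type $\mu\cup\{c\}$, and $\Pi_cF_iN$ is pure of type $\mu$.
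\end{lemma}
\begin{proof}
By Lemmas \ref{lem:adj} and \ref{lem:theta}(1), $F_iN$ lies in $\cS_\mu$, and it is $c'$-closed for every $c'\in\cB\setminus\mu$ with $\res(c')\ne i$. This proves the first statement.

A corner $c'$ of $\mu\cup\{c\}$ is either another corner of $\mu$, or is adjacent to $c$. In both cases $\res(c')\neq i$, using \eqref{eq:corners}. By Corollary \ref{cor:comm}, $\Gamma_cF_iN$ is $c'$-closed. This proves the second statement.

The same corollary shows that $\Pi_cF_iN\in\cS_\mu$, and this object is $c$-closed. Let $L\in\cS_\mu\cap\cS_{c'}$ be simple, where $c'\ne c$ is another corner of $\mu$. We must show that $\Ext^k(L,\Pi_cF_iN)=0$ for $k=0,1$. We may assume that $N$ has a single content, and that $L$ has the content of $F_iN$.

Write $\xi=\xi_c$. By Appendix \ref{app:loc}, the group in question embeds in $\Ext^k_\cO(\xi L,\xi F_iN)$. That group is a summand of
\[
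\Ext^k_\cO(\xi L,\xi N\ot V)\cong\Ext^k_\cO(\xi L\ot V^*,\xi N).
\]
By \eqref{eq:rational}, $\xi L\ot V^*\cong\xi E\Pi_cL$. Extensions of polynomial modules are polynomial, so only the summand with the content of $N$ contributes. This summand is $\xi Z$, where $Z=E_i\Pi_cL$. As $\res(c')\ne i$, Corollary \ref{cor:comm} and Lemma \ref{lem:adj}(2) give $Z\in\cS_{c'}$.

The object $N$ is both $c$-closed and $c'$-closed. Hence $\Hom_\cO(\xi Z,\xi N)=\Hom(Z,N)=0$. An extension $0\to\xi N\to Y\to\xi Z\to0$ gives an exact sequence
\[
0\to N\to\xi^*Y\to\Pi_cZ .
\]
Here $\Pi_cZ\in\cS_{c'}$, so $N\to\xi^*Y$ splits. Applying $\xi$, we see that the extension splits.
\end{proof}

Put $\bE=\Theta E$ and $\bF=\Theta F$. These functors are left exact, and their values are direct sums of pure objects.

\begin{proposition}\label{prop:key}
If $N$ is a direct sum of pure objects, then $\bE\bF N\preceq N\oplus\bF\bE N$.
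\end{proposition}
\begin{proof}
We may assume that $N$ is pure of type $\mu$. We claim that
\begin{equation}\label{eq:claim}
\Theta E\Theta F_iN\preceq\Theta EF_iN\qquad\text{for every residue $i$}.
\end{equation}
If no corner of $\mu$ has residue $i$, then $\Theta F_iN\cong F_iN$ by Lemma \ref{lem:pure}, and there is nothing to prove.

Otherwise let $c$ be the corner of residue $i$. Lemmas \ref{lem:theta} and \ref{lem:pure} give
\[
\Theta F_iN\cong\Theta\theta_cF_iN\cong\theta_cF_iN .
\]
For $j\ne i$ the object $F_jN$ is $c$-closed, so $\theta_cF_jN\cong F_jN$. Cancelling the terms with $j\neq i$ in Lemma \ref{lem:one-corner}, we get $\theta_cE\theta_cF_iN\preceq\theta_cEF_iN$. Applying $\Theta$ and Lemma \ref{lem:theta}(2) proves \eqref{eq:claim}.

Now sum \eqref{eq:claim} over $i$, and use \eqref{eq:heis} and Lemma \ref{lem:theta}:
\[
\bE\bF N\preceq\Theta EFN\cong N\oplus\Theta FEN\preceq N\oplus\Theta F\Theta EN.\qedhere
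\]
\end{proof}

\subsection{Invariant theory: the case $e>m+n$}

\begin{theorem}[FFT for the quantum general linear supergroup]\label{thm:fft}
If $mn=0$ or $e>m+n$, then $\nu_r$ is surjective for every $r$.
\end{theorem}
\begin{proof}
The case $mn=0$ is the theorem of \cite{DPS}, combined with the sign twist if $m=0$. Assume that $mn\ne0$, so that $e>2$.

The object $\one$ is pure of type $\emptyset$, and $\bE\one=0$. Proposition \ref{prop:key} gives, by induction on $r$,
\[
\bE\bF^r\one\preceq(\bF^{r-1}\one)^{\oplus r}.
\]
Consequently $\dim\bE^r\bF^r\one\le r!$.

Take $c=(m,n)$. By Lemma \ref{lem:theta},
\[
\theta_cF^r\one\preceq\Theta\theta_cF^r\one\cong\Theta F^r\one\preceq\bF^r\one .
\]
The same lemma shows that $E^rM\preceq\bE^rM$ for every $M$. So \eqref{eq:nu} yields
\[
\dim\ker\nu_r+\dim\End_\U(V^{\ot r})=\dim E^r\theta_cF^r\one\le\dim\bE^r\bF^r\one\le r!.
\]
Since $\dim H_r=r!$, the map $\nu_r$ is surjective.
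\end{proof}

\begin{corollary}
If $e>m+n$, then $\dim\End_\U(V^{\ot r})=\sum f_\lambda^2$, summed over the partitions of $r$ with $\lambda_{m+1}\le n$. Moreover, $\nu_r$ is surjective over any commutative ring in which $q$ and $[1][2]\cdots[m+n]$ are invertible.
\end{corollary}
\begin{proof}
Over $\cA$, commutation with the image of $\U$ in $\End(V^{\ot r})$ is expressed by the vanishing of a map $\kappa$ of free modules of finite rank, and $\kappa\nu_r=0$. Under specialisation the rank of $\nu_r$ cannot increase, and the dimension of $\ker\kappa$ cannot decrease. Theorem \ref{thm:fft} therefore forces both to equal the generic value (U3).

It follows that, after inverting $[1]\cdots[m+n]$ in $\cA$, both maps have constant rank on all residue fields. Their cokernels are then projective. So the sequence formed by $\nu_r$ and $\kappa$ is split exact at its middle term, and it remains exact after any base change.
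\end{proof}

\begin{remark}
Reordering the basis of $V$, that is, changing the root datum, does not change the isomorphism class of the $H_r$-module $V^{\ot r}$. So the double centraliser property given by Theorem \ref{thm:fft} holds for the $q$-Schur superalgebra of every root datum. Fullness of $\cF$ also implies that the walled BMW algebra maps onto $\End_\U(V^{\ot r}\ot V^{*\ot s})$, by the argument of \cite[Proposition 3.2]{LZZ}.
\end{remark}

\subsection{Invariant theory: the case $e\le m+n$}
Assume that $mn\ne0$ and $e\le m+n$. We keep the notation $\cB$, and let $\rho$ be as in Theorem \ref{thm:main}. Call $(s,t)$ \emph{admissible} if $s+t=e$, $1\le s\le m$ and $1\le t\le n$. Put
\[
\rho(s,t)=(m+1)(n+1)-(m+1-s)(n+1-t),
\]
so that $\rho$ is the minimum of $\rho(s,t)$ over admissible pairs.

\begin{proposition}\label{prop:low}
If $r<\rho$, then $\nu_r$ is bijective.
\end{proposition}
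\begin{proof}
If $e=2$, then $r\le m+n$. So some weight space of $V^{\ot r}$ is a free $H_r$-module, on a generator $z$. By (U2), $\U$ realises the projection onto this weight space and all $H_r$-maps from it to $V^{\ot r}$. A $\U$-endomorphism therefore sends $z$ to $hz$ for a unique $h\in H_r$, and it then equals $\nu_r(h)$.

Let $e>2$. If $H_r\in\cY^{(m,n)}$, then $\nu_r$ is bijective by \eqref{eq:nu}, because $M\to\Pi_cM$ is an isomorphism on $\cY^c$. Suppose instead that $H_r\notin\cY^{(m,n)}$. We show that $r\ge\rho$.

There are residues $i_1,\dots,i_r$ such that the modules $P_k=\Ind_{i_k}\cdots\Ind_{i_1}\K$ satisfy $P_r\notin\cY^{(m,n)}$. For $c\in\cB$, let $\tau(c)\in\{1,\dots,r\}$ be the least $k$ with $P_k\notin\cY^c$. The function $\tau$ is weakly increasing, and $i_{\tau(c)}=\res(c)$ by Lemma \ref{lem:ind}. Adjacent boxes have different residues, so $\tau$ is strictly increasing. Hence $\tau$ is injective on any union of $e$ consecutive diagonals of $\cB$.

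The remaining count is symmetric in $m$ and $n$, so assume that $m\ge n$. Put $g=m+n+2-e$.

Suppose that $g\le2n+1$, and let $u=\lceil g/2\rceil$ and $w=\lfloor g/2\rfloor$. Delete the $w$ outermost diagonals on one side of $\cB$ and the $u-1$ outermost on the other. This leaves $e$ diagonals, and removes $\binom{w+1}2+\binom u2=uw$ boxes. So $r\ge\rho(m+1-u,n+1-w)$, and this pair is admissible.

Suppose that $g>2n+1$. Then $m_0:=n+e-1<m$. The boxes $c\le(m_0,n)$ include $e$ consecutive diagonals of length $n+1$. Therefore
\[
r\ge\tau(m_0,n)+m-m_0\ge e(n+1)+m-m_0=\rho(e-1,1),
\]
and $(e-1,1)$ is admissible.
\end{proof}

\begin{proposition}\label{prop:kernel}
If $(s,t)$ is admissible and $r=\rho(s,t)$, then $\nu_r$ is not injective.
\end{proposition}
\begin{proof}
Suppose that $s=1$. Then $r=m(e-1)+n+1$, so every weight of $V^{\ot r}$ has an even part at least $e$ or an odd part at least $2$. The non-zero element $\sum_wq^{\ell(w)}T_w$ therefore kills every $M^\lambda$. The case $t=1$ follows by the sign twist.

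Let $s,t\ge2$. Give $C=\Z^2/\Z(s,-t)$ the partial order induced from $\Z^2$. Its covering relations are $x<x+(1,0)$ and $x<x+(0,1)$, and $\res$ is well defined on $C$.

The image $\Lambda$ of $\cB$ in $C$ has $r$ elements. It is the whole interval from $(0,0)$ to $(m,n)$. Indeed, suppose that $x\ge(0,0)$ and $x+k(s,-t)\le(m,n)$ in $\Z^2$. If $k\ge0$, take the least $j\geq0$ for which the second coordinate of $x+j(s,-t)$ is at most $n$; this point lies in $\cB$. The case $k<0$ is symmetric.

A \emph{tableau} is an increasing bijection $\mathsf t:\Lambda\to\{1,\dots,r\}$. On the vector space $W$ with basis the tableaux, define
\[
T_i\mathsf t=\frac{q^d}{[d]}\,\mathsf t+\frac{[d+1]}{[d]}\,s_i\mathsf t,
\qquad d=\res(\mathsf t^{-1}(i+1))-\res(\mathsf t^{-1}(i)).
\]
Here $s_i$ interchanges $i$ and $i+1$, and the second term is omitted if $s_i\mathsf t$ is not a tableau.

This is Wenzl's seminormal representation \cite{We}, and it is valid over $\K$ for the following reasons. Two cells of equal residue differ by a multiple of $(1,1)$, so at least two cells lie between them. Hence any three consecutive cells of a tableau have distinct residues, and in particular $[d]\neq0$. Cells whose residues differ by $1$ are comparable, so $s_i\mathsf t$ fails to be a tableau exactly when $d=\pm1$. On the span of all six orderings of three cells with distinct residues, the relations of $H_3$ are the usual seminormal identities. The orderings which are tableaux span a subquotient of this, because $[d+1]=0$ for $d=-1$. Distant generators clearly commute.

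We claim that $\Hom_{H_r}(M^\lambda,W)=0$ for every weight $\lambda$ of $V^{\ot r}$. The weight $\lambda$ divides $1,\dots,r$ into $m$ even intervals followed by $n$ odd intervals. A non-zero homomorphism gives a vector $w\ne0$ such that $T_iw=qw$ within even intervals and $T_iw=-q^{-1}w$ within odd ones.

If $\mathsf t$ and $s_i\mathsf t$ are both tableaux, then neither is an eigenvector of $T_i$. So the support of $w$ is closed under those rearrangements within an interval which yield tableaux. Let $\mathsf t$ lie in the support, and suppose that it sends both members of a covering pair into one interval. After such a rearrangement their entries are $i$ and $i+1$. Then $T_i$ acts on the tableau by $-q^{-1}$ if the step is $(1,0)$, and by $q$ if the step is $(0,1)$. The interval must be odd in the first case and even in the second.

It follows that the $m+1$ cells $(0,0),(1,0),\dots,(m,0)$ cannot all be sent to even intervals. So the $n+1$ cells $(m,0),(m,1),\dots,(m,n)$ are sent to odd intervals, and these intervals are distinct. This is impossible, and the claim follows.

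If $V^{\ot r}$ were faithful, the self-injective algebra $H_r$ would be a summand of a sum of copies of it. Then $\Hom_{H_r}(V^{\ot r},W)$ would be non-zero, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Theorem \ref{thm:fft}. For part (2), Proposition \ref{prop:low} deals with $r<\rho$. Proposition \ref{prop:kernel} shows that $\nu_\rho$ is not injective, and hence neither is $\nu_r$ for $r\ge\rho$.

Since $\rho<(m+1)(n+1)$, the generic dimension (U3) of $\End_\U(V^{\ot\rho})$ is $\rho!$. This dimension cannot decrease under specialisation, so $\nu_\rho$ is not surjective.

Finally, suppose that $r\ge1$ and that $\nu_{r+1}$ is surjective. For $f\in\End_\U(V^{\ot r})$ we have
\[
q^{m-n}f=\tr\bigl((f\ot\id)\,\nu_{r+1}(T_r)\bigr),
\]
which lies in the image of $\nu_r$ by \eqref{eq:trace}. So $\nu_r$ is surjective as well. Hence $\nu_r$ is not surjective for any $r\ge\rho$.
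\end{proof}

\appendix
\section{Localisation and the Hom order}

In this appendix, $\mathscr C$ is the category of finite dimensional modules for a finite dimensional $\K$-algebra, or a direct sum of such categories. Serre subcategories of $\mathscr C$ are again of this kind. All the facts below are standard.

\subsection{Localisation}\label{app:loc}
Let $\cS$ be a Serre subcategory of $\mathscr C$; see \cite{Ga}. An object $N$ is $\cS$-\emph{closed} if $\Hom(Z,N)=\Ext^1(Z,N)=0$ for all $Z\in\cS$. It suffices to test simple objects $Z$.

The quotient functor $\xi:\mathscr C\to\mathscr C/\cS$ is truncation by an idempotent. It has a fully faithful right adjoint $\xi^*$, whose essential image consists of the closed objects. Write $\Gamma M$ for the largest subobject of $M$ lying in $\cS$, and call $\Pi M=\xi^*\xi M$ the $\cS$-\emph{closure} of $M$. Both $\Gamma$ and $\Pi$ are left exact. The unit $M\to\Pi M$ has kernel $\Gamma M$, and its cokernel lies in $\cS$. The functor $\Pi$ inverts every morphism whose kernel and cokernel lie in $\cS$.

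The map $\Ext^k(M,\xi^*Y)\to\Ext^k(\xi M,Y)$ is injective for $k=0,1$. For $k=0$ this is the adjunction. For $k=1$, a retraction onto $Y$ yields a retraction onto $\xi^*Y$ by adjunction.

\subsection{The Hom order}\label{app:order}
Write $M\preceq M'$ if $\dim\Hom(X,M)\le\dim\Hom(X,M')$ for all objects $X$; compare \cite{Ri}. This relation is transitive and compatible with direct sums, and common direct summands may be cancelled. An exact sequence $0\to M'\to M\to M''$ gives $M'\preceq M\preceq M'\oplus M''$. For vector spaces, $\preceq$ is comparison of dimensions.

A left exact $\K$-linear functor between categories of finite dimensional modules for finite dimensional algebras has a left adjoint, and therefore preserves $\preceq$. This applies, degree by degree, to all the functors to which we have applied the order.

\begin{thebibliography}{99}

\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. {\sl Adv. Math. \bf 64} (1987), 118--175.

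\bibitem{Br} J. Brundan, Representations of the oriented skein category. arXiv:1712.08953.

\bibitem{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification. {\sl Ann. of Math. \bf 167} (2008), 245--298.

\bibitem{CEKO} K. Coulembier, P. Etingof, A. Kleshchev and V. Ostrik, Super invariant theory in positive characteristic. arXiv:2211.11933.

\bibitem{DP} C. De Concini and C. Procesi, A characteristic free approach to invariant theory. {\sl Adv. Math. \bf 21} (1976), 330--354.

\bibitem{DJ} R. Dipper and G. James, Representations of Hecke algebras of general linear groups. {\sl Proc. London Math. Soc. \bf 52} (1986), 20--52.

\bibitem{Do} S. Donkin, Symmetric and exterior powers, linear source modules and representations of Schur superalgebras. {\sl Proc. London Math. Soc. \bf 83} (2001), 647--680.

\bibitem{DG} J. Du and H. Gu, A realization of the quantum supergroup $\U(\gl_{m|n})$. {\sl J. Algebra \bf 404} (2014), 60--99.

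\bibitem{DLZ} J. Du, Y. Lin and Z. Zhou, Polynomial super representations of $U_q^{\rm res}(\gl_{m|n})$ at roots of unity. arXiv:1804.02126.

\bibitem{DPS} J. Du, B. Parshall and L. Scott, Quantum Weyl reciprocity and tilting modules. {\sl Comm. Math. Phys. \bf 195} (1998), 321--352.

\bibitem{DR} J. Du and H. Rui, Quantum Schur superalgebras and Kazhdan--Lusztig combinatorics. arXiv:1010.3800.

\bibitem{TK} H. El Turkey and J. R. Kujawa, Presenting Schur superalgebras. arXiv:1209.6327.

\bibitem{Ga} P. Gabriel, Des cat\'egories ab\'eliennes. {\sl Bull. Soc. Math. France \bf 90} (1962), 323--448.

\bibitem{LZZ} G. I. Lehrer, Hechun Zhang and R. B. Zhang, First fundamental theorems of invariant theory for quantum supergroups. arXiv:1602.04885.

\bibitem{Ma} A. Mathas, {\em Iwahori--Hecke algebras and Schur algebras of the symmetric group}. University Lecture Series 15, Amer. Math. Soc., 1999.

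\bibitem{Mi} H. Mitsuhashi, Schur--Weyl reciprocity between the quantum superalgebra and the Iwahori--Hecke algebra. arXiv:math/0506156.

\bibitem{Mo} D. Moon, Highest weight vectors of irreducible representations of the quantum superalgebra $U_q(gl(m,n))$. arXiv:math/0105204.

\bibitem{Ri} C. Riedtmann, Degenerations for representations of quivers with relations. {\sl Ann. Sci. \'Ecole Norm. Sup. \bf 19} (1986), 275--301.

\bibitem{Se} A. N. Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\gl(n,m)$ and $Q(n)$. {\sl Math. USSR Sb. \bf 51} (1985), 419--427.

\bibitem{We} H. Wenzl, Hecke algebras of type $A_n$ and subfactors. {\sl Invent. Math. \bf 92} (1988), 349--383.

\end{thebibliography}
\end{document}
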